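\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wpl}{\omega_{pl}}
\newcommand{\geff}{g_{\rm eff}}
\newcommand{\Vol}{\mathcal{V}}

\begin{document}

\title{Electromagnetic absorption below the two-bogolon threshold\\ in coherently coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherently coupled two-component condensate has been predicted to absorb light only through its gapped branch, with a sharp two-bogolon threshold at twice the plasma frequency. We include the interaction between bogolons and find the zero-temperature absorption for an arbitrary dipole matrix in $D=1,2,3$ dimensions. Pairs of gapless bogolons are emitted throughout the region below the threshold. We calculate this rate at weak coupling and show that, at any coupling, its low-frequency limit is an $\omega^{D+1}$ law fixed by the sound velocity. For $D=1,2$, two gapped bogolons bind precisely when the intra-component interaction exceeds the inter-component one. In one dimension they produce a narrow line, whose position, weight and width we give in closed form. In two dimensions they replace the threshold step by two peaks, and the ratio of width to binding energy stays finite as the coupling tends to zero. We also obtain the Beliaev channel with one bogolon in each branch, and an exact selection rule for the one-bogolon line.
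\end{abstract}

\maketitle

\section{Introduction}
Bose-Einstein condensates can be prepared with two internal states that are coupled coherently~\cite{review}. Such a gas has two branches of Bogoliubov quasi-particles, or bogolons~\cite{tommasini,abad}. The lower branch is sound. The upper branch is a spin wave whose gap is the plasma frequency $\wpl$, and both have been observed in sodium~\cite{cominotti}. Work on quantum fluctuations has addressed the equation of state~\cite{cappellaro,lavoine} and the Beliaev decay of sound~\cite{piazza}.

Absorption of light by a condensate is restricted by kinematics, since a photon carries too little momentum to turn into one sound quantum. Ko \textit{et al.}~\cite{ko} studied the processes allowed by internal atomic levels. Zhu and Sun~\cite{zhu} treated the coherently coupled gas in the Bogoliubov approximation, with all dipole matrix elements equal. They obtained a one-bogolon line at $\wpl$ and a continuum of upper-branch pairs that starts at $2\wpl$, with a finite step in two dimensions. They concluded that the lower branch takes no part, and left open the process in which a virtual bogolon undergoes Beliaev decay.

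The closest result that includes interactions is that of Gritsev, Polkovnikov and Demler~\cite{gritsev}. They described two weakly tunnel-coupled one-dimensional gases by the sine-Gordon model and showed that modulating the tunnelling excites a breather below the two-particle continuum. Sound decouples in that description, so the breather is stable and nothing is absorbed at lower frequencies. Nonlinear waves of the upper branch have also been studied classically~\cite{bouchoule,congy,su}.

In this work we keep the interaction between the two branches, for any ratio of the coherent coupling to the interaction energy. The main results are the absorption below $2\wpl$, Eqs.~\eqref{eq:F11}--\eqref{eq:low}, and the bound-pair line shapes, Eqs.~\eqref{eq:1D} and \eqref{eq:2Dpeak}. The open Beliaev channel is given by Eq.~\eqref{eq:Fo}. Section~II defines the model. Section~III introduces the bogolons and their interactions. Section~IV gives the absorption spectrum, and Sec.~V concludes. The derivations are in the Appendix.

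\section{The two-component Bose gas and its parity}
We consider the Hamiltonian of Ref.~\cite{zhu} ($\hbar=1$),
\begin{align}
\hat H_0=\int d\br\Big\{&\sum_{j=a,b}\Big[-\psi_j^\dagger\frac{\nabla^2}{2m}\psi_j+\frac{U_0}{2}\psi_j^\dagger\psi_j^\dagger\psi_j\psi_j\Big]\notag\\
&+U_1\psi_a^\dagger\psi_b^\dagger\psi_b\psi_a+\frac{\Omega}{2}(\psi_a^\dagger\psi_b+\psi_b^\dagger\psi_a)\Big\},
\end{align}
at zero temperature, with $N=n\Vol$ particles in a volume $\Vol$. We take $\Omega>0$, $U_0>0$ and $U_0+U_1>0$, and define
\begin{equation}
g=\frac{U_0+U_1}{2},\quad g_s=\frac{U_0-U_1}{2},\quad \Delta=2g_sn .
\end{equation}
Let $\psi_\pm=(\psi_a\pm\psi_b)/\sqrt2$. The total density is $\rho=\psi_+^\dagger\psi_++\psi_-^\dagger\psi_-$ and the density difference is $\sigma=\psi_+^\dagger\psi_-+\psi_-^\dagger\psi_+$. Up to a constant,
\begin{equation}
\hat H_0=\hat H_{\rm kin}+\Omega\hat N_++\frac12\int d\br\,\big(g:\!\rho^2\!:+\,g_s:\!\sigma^2\!:\big),
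\label{eq:H}
\end{equation}
where $\hat N_+=\int d\br\,\psi_+^\dagger\psi_+$. The parity $(-1)^{\hat N_+}$ is conserved. We work in the paramagnetic phase, $\Omega+\Delta>0$. There the condensate occupies $\psi_-$, and the ground state $|0\rangle$ is even.

The sound velocity is $s=\sqrt{gn/m}$ and the healing length is $\xi=1/(2ms)$. Weak coupling means
\begin{equation}
\eta=\frac{1}{n\xi^D}\to0
\end{equation}
at fixed $\Omega/gn$ and $\Delta/gn$. Each loop in perturbation theory then costs one power of $\eta$. We assume $\Delta\ne0$, since otherwise $\hat N_+$ is conserved.

\section{Bogoliubov transformation and interacting quasi-particles}
We use density and phase variables~\cite{popov}, which also apply to a one-dimensional quasi-condensate:
\begin{equation}
\psi_-=e^{i\theta}\sqrt{\rho-|\chi|^2},\qquad \psi_+=e^{i\theta}\chi .
\end{equation}
The time-derivative part of the Lagrangian becomes $-\rho\dot\theta+i\chi^*\dot\chi$, so these variables are canonical. The terms of Eq.~\eqref{eq:H} without $\chi$ describe a one-component gas with coupling $g$. The terms quadratic in $\chi$ are
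\begin{align}
H_\chi=\int d\br\Big[&\frac{|\nabla\chi|^2}{2m}+(\Omega+U)|\chi|^2+\nabla\theta\cdot\mathbf j\notag\\
&+\frac{g_s\rho}{2}(\chi+\chi^*)^2\Big],
\label{eq:Hchi}
\end{align}
with $\mathbf j={\rm Im}(\chi^*\nabla\chi)/m$ and $U=\nabla^2\sqrt\rho/(2m\sqrt\rho)$. The quartic terms at $\rho=n$ are
\begin{equation}
H_4=\int d\br\Big[\frac{(\nabla|\chi|^2)^2}{8mn}-\frac{g_s}{2}|\chi|^2(\chi+\chi^*)^2\Big].
\label{eq:H4}
\end{equation}

With $\rho=n+\delta\rho$, the quadratic Hamiltonian is diagonalized by
\begin{align}
\delta\rho&=\sum_\bq\sqrt{nS_q/\Vol}\,(a_\bq e^{i\bq\br}+{\rm H.c.}),\notag\\
\theta&=\sum_\bq\frac{a_\bq e^{i\bq\br}-{\rm H.c.}}{2i\sqrt{nS_q\Vol}},\label{eq:modes}\\
\chi_\bp&=u_pb_\bp+v_pb^\dagger_{-\bp},\qquad u_p\pm v_p=r_p^{\pm1/2}.\notag
\end{align}
Writing $\varepsilon_p=p^2/2m$ and $x_p=\varepsilon_p+\Omega$, the two branches are~\cite{tommasini,abad}
\begin{align}
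\omega_q&=\sqrt{\varepsilon_q(\varepsilon_q+2gn)},& S_q&=\varepsilon_q/\omega_q,\\
E_p&=\sqrt{x_p(x_p+\Delta)},& r_p&=x_p/E_p .
\end{align}
We call the lower bogolon $a$ a phonon and the upper bogolon $b$ a magnon. Phonons are even and magnons are odd. We will use
\begin{equation}
u_pv_p=-\frac{\Delta}{4E_p},\qquad W_p\equiv u_p^2+v_p^2=\frac{x_p+\Delta/2}{E_p}.
\end{equation}
A slow magnon has energy $\wpl+p^2/2m_*$, where $\wpl=\sqrt{\Omega(\Omega+\Delta)}$ and $m_*=2mr_0/(1+r_0^2)$.

Four cubic vertices describe the emission of a phonon of momentum $q=|\bp'-\bp|$. Each equals $\sqrt{S_q/n\Vol}$ times one of
\begin{align}
A_\pm&=\frac{2\Delta rr'-\varepsilon_q(1+rr')\pm(\varepsilon'-\varepsilon)(r'+r)/S_q}{4\sqrt{rr'}},\notag\\
B_\pm&=\frac{2\Delta rr'+\varepsilon_q(1-rr')\pm(\varepsilon'-\varepsilon)(r'-r)/S_q}{4\sqrt{rr'}}.
\label{eq:AB}
\end{align}
Unprimed quantities refer to $\bp$ and primed ones to $\bp'$. The vertex $A_+$ scatters a magnon from $\bp'$ to $\bp$, and $A_-$ from $\bp$ to $\bp'$. The vertex $B_+$ creates the magnon pair $(\bp',-\bp)$, and $B_-$ annihilates it.

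Two slow magnons with zero total momentum can scatter or annihilate (Appendix~\ref{ap:pair}). The scattering amplitude is $2\geff/\Vol$, with
\begin{equation}
\geff=-\frac{g_s}{2}(1+3r_0^2)-\frac{g_s^2r_0^2}{g}
=-\frac{g_s}{2}\,\frac{4\Omega+\Delta+2\Omega g_s/g}{\Omega+\Delta}.
\label{eq:geff}
\end{equation}
This is the counterpart of the nonlinear coefficient in the classical envelope equation for the upper branch~\cite{congy}. The term in $g_s^2$ is an induced attraction of the kind introduced in Ref.~\cite{bbp}. Since $g_s/g>-1$, the last numerator exceeds $2\Omega+\Delta>0$. Slow magnons therefore attract if and only if $U_0>U_1$.

The amplitude for annihilation into two phonons is $M/\Vol$, with
\begin{equation}
M=2g_s\,r_0\,S_{q_*}r_{q_*}^2,\qquad \omega_{q_*}=\wpl .
\label{eq:M}
\end{equation}

\section{Electromagnetic wave absorption process}
The dipole interaction with a weak monochromatic wave is
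\begin{equation}
\hat V=-e^{-i\omega t}\sum_{jl}\mathbf d_{jl}\cdot\mathbf E_0\int d\br\,\psi_j^\dagger\psi_l+{\rm H.c.}
\end{equation}
We have dropped the photon momentum. It is negligible because $s$ is far below the speed of light, and for $D\le2$ it does not enter at normal incidence. Expand the matrix in Pauli matrices, $\mathbf d\cdot\mathbf E_0=w_0+w_x\tau_x+w_y\tau_y+w_z\tau_z$.

The coefficient $w_0$ multiplies the conserved operator $\hat N$. The coefficient $w_x$ multiplies $2\hat N_+-\hat N$, which is even. The coefficients $w_z$ and $w_y$ multiply the odd operators $\hat Z=\int d\br\,\sigma$ and $\hat Y=i[\hat H_0,\hat Z]/\Omega$. Even and odd amplitudes lead to different final states, so the absorption rate per unit volume is exactly
\begin{equation}
\alpha(\omega)=8\pi|w_x|^2F_{\rm e}(\omega)+2\pi\Big|w_z+\frac{i\omega}{\Omega}w_y\Big|^2F_{\rm o}(\omega).
\label{eq:alpha}
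\end{equation}
Here $F_{\rm e}=\Vol^{-1}\sum_f|\langle f|\hat N_+|0\rangle|^2\delta(\omega-\omega_{f0})$, with $\omega_{f0}$ the excitation energy, and $F_{\rm o}$ is the same expression with $\hat Z$ in place of $\hat N_+$.

The matrix used in Ref.~\cite{zhu} has $w_0=w_x$ and $w_y=w_z=0$. It is even, so it cannot create a single magnon at any order in the interaction. The line reported there comes from giving the two condensate amplitudes the same sign, whereas for $\Omega>0$ their signs are opposite.

We now go through the channels, writing $\int_\bp=\int d^Dp/(2\pi)^D=\int\nu(\varepsilon)\,d\varepsilon$. For $D=1,2,3$, the density of states $\nu$ equals $\sqrt{m/2\varepsilon}/\pi$, $m/2\pi$ and $(2m)^{3/2}\sqrt\varepsilon/4\pi^2$, respectively.

\textbf{(i) One magnon, alone or with a phonon.} When $w_y$ or $w_z$ is nonzero, the one-bogolon line is present and is accompanied by a continuum (Appendix~\ref{ap:odd}):
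\begin{align}
F_{\rm o}={}&nr_0\,\delta(\omega-\wpl)\notag\\
&+\frac{\Omega^2\Delta^2}{(\omega^2-\wpl^2)^2}\int_\bq S_qr_q\,\delta(\omega-\omega_q-E_q).
\label{eq:Fo}
\end{align}
The second term is the sum of direct pair creation and the Beliaev process left open in Ref.~\cite{zhu}. It starts at $\wpl$ and is of the same order in $\eta$ as the two-magnon continuum.

\textbf{(ii) Two magnons.} In the Bogoliubov approximation $\langle\bp,-\bp|\hat N_+|0\rangle=2u_pv_p$. For $\omega>2\wpl$ this gives
\begin{equation}
F_{22}=\frac12\int_\bp\frac{\Delta^2}{4E_p^2}\delta(\omega-2E_p)
=\frac{\Delta^2\nu(\varepsilon_\omega)}{4\omega\sqrt{\omega^2+\Delta^2}},
\label{eq:F22}
\end{equation}
where $\varepsilon_\omega=(\sqrt{\omega^2+\Delta^2}-\Delta)/2-\Omega$. This is the channel of Ref.~\cite{zhu}, evaluated without a parabolic approximation. Its onset is a step for $D=2$ and a square root for $D=3$.

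\textbf{(iii) Two phonons.} Below $2\wpl$ the wave can create a virtual magnon pair, which then turns into two real phonons. The resulting spectrum is
\begin{equation}
F_{\rm e}=\tfrac12T_q^2J(\omega),\qquad
J(\omega)=\frac{\omega\,\nu(\varepsilon_q)}{2\sqrt{\omega^2+4g^2n^2}},
\label{eq:F11}
\end{equation}
where $2\omega_q=\omega$ and $J=\int_\bk\delta(\omega-2\omega_k)$. The amplitude $T_q=\langle\bq,-\bq|\hat N_+|0\rangle$ is (Appendix~\ref{ap:T})
\begin{align}
T_q={}&\frac{S_q}{n}\int_\bp\Big\{\frac{2WB_+B_-}{(E+E')^2-\omega_q^2}\notag\\
&+\sum_\pm\frac{uv}{E\pm\omega_q}\Big[\frac{2A_\pm B_\pm}{E+E'\pm\omega_q}-\frac{\varepsilon_q\,uv}{2}\Big]\Big\},
\label{eq:T}
\end{align}
with $\bp'=\bp+\bq$. All denominators are positive for $\omega<2\wpl$, and the integral converges without a cutoff for $D\le3$. This contribution is of order $\eta^2$ relative to Eq.~\eqref{eq:F22}. Three-phonon emission is of order $\eta^3$.

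At low frequency the result extends beyond weak coupling. For a homogeneous paramagnetic fluid whose only gapless mode is sound, quantum hydrodynamics gives (Appendix~\ref{ap:low})
\begin{equation}
F_{\rm e}(\omega\to0)=\frac{K_D}{2^{D+3}s^D}\Big(\frac{\partial\ln s}{\partial\Omega}\Big)_n^2\,\omega^{D+1}.
\label{eq:low}
\end{equation}
Here $s$ is the exact sound velocity, and $K_D=1/\pi$, $1/2\pi$, $1/2\pi^2$ for $D=1,2,3$. The mechanism is parametric creation of phonon pairs, as in the acoustic Casimir effect~\cite{jaskula}. It is absent from the Bogoliubov approximation because the mean-field $s$ does not depend on $\Omega$. At weak coupling,
\begin{equation}
\Big(\frac{\partial\ln s}{\partial\Omega}\Big)_n=\frac{g_s^2}{8g}\int_\bp\frac{x_p^2(2x_p-\Delta)}{E_p^5}
\ \stackrel{D=2}{=}\ \frac{mg_s^2\Omega^2}{8\pi g\,\wpl^3}.
\label{eq:grun}
\end{equation}

This coefficient is positive for $D=2,3$. For $D=1$ it can vanish only at isolated values of $\Delta/\Omega$. Away from those values $T_q$ is analytic in $q$ and not identically zero, so Eq.~\eqref{eq:F11} vanishes at most at isolated frequencies. The gas thus has no absorption gap, even for the dipole matrix of Ref.~\cite{zhu}.

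\textbf{(iv) The threshold region.} Let $y=\omega-2\wpl$, where $\wpl$ now denotes the exact gap, that is, the position of the line in (i). For small $y$ the two magnons are slow and scatter repeatedly, as in two-magnon Raman scattering~\cite{elliott}. Summing these terms gives (Appendix~\ref{ap:thr})
\begin{equation}
F_{\rm e}=-\frac{C^2}{2\pi}\,{\rm Im}\,\frac{\Pi(y)}{1-(\geff-i\kappa)\Pi(y)},
\label{eq:ladder}
\end{equation}
where $\Pi(y)=\int_\bp(y-p^2/m_*+i0)^{-1}$ and
\begin{equation}
C=-\frac{\Delta}{2\wpl},\qquad \kappa=\frac{\pi}{4}M^2J(2\wpl).
\label{eq:kappa}
\end{equation}
For $D=3$, $\Pi$ stays bounded, so there is no bound state at weak coupling and the square-root onset survives. For $D=1,2$, $\Pi$ diverges as $y\to0$, and Eq.~\eqref{eq:ladder} has a bound-state pole exactly when $U_0>U_1$.

In one dimension the pole gives a Lorentzian line at $\omega=2\wpl-E_B$. Its binding energy, integrated weight in $F_{\rm e}$, and full width are
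\begin{equation}
E_B=\frac{m_*\geff^2}{4},\quad I_B=\frac{C^2m_*|\geff|}{4},\quad \Gamma=m_*|\geff|\kappa .
\label{eq:1D}
\end{equation}
The line is well resolved because $\Gamma/E_B=O(\eta)$. For $y>0$ of order $E_B$, and for either sign of $\geff$, the continuum is
\begin{equation}
F_{\rm e}=\frac{C^2}{4\pi}\frac{\sqrt{m_*y}}{y+E_B}.
\label{eq:1Dcont}
\end{equation}
This replaces the $y^{-1/2}$ divergence of Eq.~\eqref{eq:F22}.

We can test Eq.~\eqref{eq:1D} against the sine-Gordon limit, $U_1=0$ and $\Omega\ll\Delta$. The breather masses there are proportional to $\sin[\pi l/2(4K-1)]$ for $l=1,2,\dots$, where $K\simeq\pi\sqrt{n/2mU_0}$ is the Luttinger parameter of one gas~\cite{gritsev}. The second breather is therefore bound by $\pi^2\wpl/64K^2=mg\wpl/16n$. In the same limit $\geff\to-g/2$ and $m_*\to m\wpl/gn$, and Eq.~\eqref{eq:1D} reproduces this value. It also gives the width that the sine-Gordon model omits, $\Gamma/E_B=16(g/s)(\Omega/\Delta)^4$.

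In two dimensions, let $F_0=m_*C^2/8\pi$ be the height of the step in Eq.~\eqref{eq:F22}, and define
\begin{equation}
\lambda=\frac{m_*\geff}{4\pi},\qquad
\varphi=\frac{\pi m}{4m_*}\frac{M^2}{\geff^2}\frac{\wpl}{\sqrt{\wpl^2+g^2n^2}} .
\label{eq:phi}
\end{equation}
The coupling $\lambda$ is of order $\eta$, but the angle $\varphi$ does not depend on $\eta$. For either sign of $\lambda$ the step disappears: $F_{\rm e}$ tends to the same value $F_0\varphi/\pi$ on both sides of $y=0$.

For $U_0>U_1$ the pole lies at
\begin{equation}
y=-E_Be^{i\varphi},\qquad E_B=\Lambda e^{-1/|\lambda|},
\label{eq:2Dpole}
\end{equation}
with $0<\varphi<\pi/2$ and $\Lambda$ of order $\wpl$. Its width is therefore a finite fraction of its binding energy, however weak the interaction. For $|\ln(|y|/E_B)|\ll1/|\lambda|$ the line shape is
\begin{equation}
F_{\rm e}=\frac{F_0}{\pi\lambda^2}\,\frac{\vartheta}{\ln^2(|y|/E_B)+\vartheta^2},\qquad
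\vartheta=\varphi+\pi\Theta(y).
\label{eq:2Dpeak}
\end{equation}
It has peaks at $y=\pm E_B$, both higher than the Bogoliubov step by a factor of order $\lambda^{-2}$.

The two-dimensional structure is exponentially narrow at weak coupling, so one dimension is more favourable for an experiment. Take two tunnel-coupled tubes with $U_1=0$ and $\Omega=\Delta/3$, where $w_x$ is a modulation of the tunnelling. Then $r_0=1/2$, $m_*=4m/5$, $\geff=-9g/8$ and $M=g/5$. With $\gamma=mg/n$, Eq.~\eqref{eq:1D} gives $E_B\simeq0.19\,\gamma\,\wpl$ and $\Gamma\simeq0.012\sqrt\gamma\,E_B$.

\section{Conclusion}
Interactions between bogolons change the absorption spectrum of a coherently coupled condensate qualitatively. Parity splits the spectrum into two independent parts. The odd part contains the one-bogolon line and a magnon-phonon continuum. The even part extends down to zero frequency through phonon pairs. For $D\le2$ and $U_0>U_1$, it also contains a bound magnon pair that decays into sound.

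Equation~\eqref{eq:alpha} is exact, and Eq.~\eqref{eq:low} requires only quantum hydrodynamics. The other rates are leading terms of the weak-coupling expansion, at zero temperature and away from the ferromagnetic transition. We have not calculated the prefactor $\Lambda$ in Eq.~\eqref{eq:2Dpole}, which needs the real part of the one-loop scattering amplitude. The angle $\varphi$ and the shape \eqref{eq:2Dpeak} do not depend on it.

\appendix
\section{Calculation of the amplitudes and rates}

\subsection{Cubic vertices}
To first order, $U=\nabla^2\delta\rho/4mn$. Inserting Eq.~\eqref{eq:modes} in Eq.~\eqref{eq:Hchi}, the terms that emit a phonon are
\begin{align}
\sum_{\bq,\bk}\sqrt{\frac{S_q}{n\Vol}}\,a_\bq^\dagger\Big\{&\frac{\Delta}{4}X_{-\bk'}X_\bk\notag\\
&+\frac12\Big[\frac{\varepsilon_k-\varepsilon_{k'}}{S_q}-\varepsilon_q\Big]\chi^\dagger_{\bk'}\chi_\bk\Big\},
\end{align}
where $\bk'=\bk-\bq$ and $X_\bk=\sqrt{r_k}(b_\bk+b_{-\bk}^\dagger)$. The first term contributes $\Delta\sqrt{rr'}/2$ to each vertex. In the second we use
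\begin{align}
uu'+vv'&=\frac{1+rr'}{2\sqrt{rr'}},& uu'-vv'&=\frac{r'+r}{2\sqrt{rr'}},\notag\\
uv'+u'v&=\frac{rr'-1}{2\sqrt{rr'}},& uv'-u'v&=\frac{r'-r}{2\sqrt{rr'}}.
\end{align}
This gives Eq.~\eqref{eq:AB}.

We also need the spatial average of $U$ at second order. Integration by parts gives $\bar U=\int d\br\,(\nabla\delta\rho)^2/(8mn^2\Vol)$. Its part that creates the phonon pair $\pm\bq$ is
\begin{equation}
\bar U\to\frac{\varepsilon_qS_q}{2n\Vol}\,a_\bq^\dagger a_{-\bq}^\dagger .
\label{eq:Ubar}
\end{equation}

A phonon line that carries zero momentum and nonzero frequency never contributes below. The uniform part of $\delta\rho$ vanishes by number conservation, and a uniform $\theta$ does not appear in the Hamiltonian.

\subsection{Two slow magnons}\label{ap:pair}
For a slowly varying magnon field $b(\br)$, write $\chi=(Q+iP)/\sqrt2$, with $Q=\sqrt{r_0/2}\,(b+b^\dagger)$ and $P=-i(b-b^\dagger)/\sqrt{2r_0}$. The gradient term in Eq.~\eqref{eq:H4} is negligible, and the other term is $-g_sQ^2(Q^2+P^2)/2$. The coefficients of $b^{\dagger2}b^2$ in $Q^4$ and $Q^2P^2$ are $3r_0^2/2$ and $1/2$. The contact interaction is therefore $-g_s(1+3r_0^2)\,b^{\dagger2}b^2/4$.

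Slow magnons also couple to the density through $g_sr_0\,\delta\rho\,b^\dagger b$. The other cubic terms are smaller by powers of $p\xi$. Phonon exchange is static, because the magnon velocity is much less than $s$. Minimizing $g\,\delta\rho^2/2+g_sr_0\,\delta\rho\,b^\dagger b$ over $\delta\rho$ gives $-g_s^2r_0^2\,b^{\dagger2}b^2/2g$. Annihilation into one virtual phonon would need a zero-momentum line and does not contribute. The sum is $\geff\,b^{\dagger2}b^2/2$, with $\geff$ given by Eq.~\eqref{eq:geff}.

Two processes turn the magnons into phonons $\pm\bq$ with $\omega_q=\wpl$. One is the vertex \eqref{eq:Ubar}, multiplied by the pair matrix element $2u_0v_0$ of $\hat N_+$. In the other, one magnon emits a phonon ($A_-$) and the pair then annihilates while emitting the second ($B_-$). There are four such terms, each with energy denominator $-E_q$. Hence
\begin{equation}
M=\frac{S_q}{n}\Big[\varepsilon_qu_0v_0-\frac{4A_-B_-}{E_q}\Big]_{p=0}.
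\label{eq:Mraw}
\end{equation}
Put $r=r_0$, $r'=r_q$ and $x=x_q$. Since $\varepsilon_q/S_q=\wpl=\Omega/r=r(\Omega+\Delta)$, Eq.~\eqref{eq:AB} becomes
\begin{equation}
A_-=\frac{rr'(\Delta-x)-x}{4\sqrt{rr'}},\quad B_-=\frac{rr'(\Delta-x)+x}{4\sqrt{rr'}} .
\end{equation}
Now use $r'E_q=x$, $r'^2=x/(x+\Delta)$, $u_0v_0=(r^2-1)/4r$ and $\Omega=r^2(\Omega+\Delta)$. We find
\begin{equation}
M=\frac{S_qr}{4n}\Big[x+\Delta-\frac{(x-\Delta)^2}{x+\Delta}\Big]=\frac{S_q\,r\,\Delta}{n}\,r'^2,
\end{equation}
which is Eq.~\eqref{eq:M}.

\subsection{One magnon and one phonon}\label{ap:odd}
To leading order $\sigma=\sqrt n(\chi+\chi^\dagger)$, so the one-magnon line has weight $nr_0$. From Eq.~\eqref{eq:H},
\begin{equation}
[\hat H_0,[\hat H_0,\hat Z]]=\Omega^2\hat Z+2g_s\Omega\int d\br:\!\sigma(\rho-2\psi_+^\dagger\psi_+)\!: .
\end{equation}
Take the matrix element between $|0\rangle$ and a state $|f\rangle$ with a magnon $\bq$ and a phonon $-\bq$. Set $\rho=n+\delta\rho$. The term cubic in $\chi$ enters only at higher order in $\eta$, so
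\begin{equation}
(\omega^2-\wpl^2)\langle f|\hat Z|0\rangle=2g_s\Omega\,\langle f|\!\int\! d\br\,\sigma\,\delta\rho\,|0\rangle=\Omega\Delta\sqrt{S_qr_q}.
\end{equation}
Squaring and summing over $\bq$ gives Eq.~\eqref{eq:Fo}. For $D=1$ this expression does not apply exponentially close to $\wpl$, where the soft-phonon logarithms described in Appendix~\ref{ap:thr} become large.

\subsection{Two phonons}\label{ap:T}
The operator $\hat N_+$ contains only magnon fields. The leading term of $T_q$ is therefore one magnon loop with two external phonons. To sum these diagrams, we replace $a^\dagger_{\pm\bq}$ by $\zeta e^{i\omega_qt}$ and $a_{\pm\bq}$ by zero in $H_\chi$. Then $T_q$ is the coefficient of $\zeta^2e^{2i\omega_qt}$ in $\langle\hat N_+\rangle$. The second-order correction to this phonon background could enter only at zero momentum, so it drops out.

Let $z=\zeta e^{i\omega_qt}\sqrt{S_q/n\Vol}$, so that $\bar U=\varepsilon_qz^2/2$. At first order the Heisenberg equations give, for $\bp'=\bp\pm\bq$,
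\begin{align}
f&\equiv\langle b_{\bp'}b_{-\bp}\rangle=-\frac{zB_+}{E+E'+\omega_q},\notag\\
\bar f&\equiv\langle b^\dagger_{\bp'}b^\dagger_{-\bp}\rangle=-\frac{zB_-}{E+E'-\omega_q},
\end{align}
while $\langle b^\dagger b\rangle$ vanishes. At second order they read
\begin{align}
(i\partial_t-2E)\langle b_\bp b_{-\bp}\rangle&=2z\sum_{\bp'}A_+f+2uv\bar U,\notag\\
(-i\partial_t-2E)\langle b^\dagger_\bp b^\dagger_{-\bp}\rangle&=2z\sum_{\bp'}A_-\bar f+2uv\bar U,\\
i\partial_t\langle b^\dagger_\bp b_\bp\rangle&=z\sum_{\bp'}(B_+\bar f-B_-f).\notag
\end{align}
Here $i\partial_t=-2\omega_q$. The two values of $\bp'$ contribute equally after integration over $\bp$. Substituting the solutions into
\begin{equation}
\hat N_+=\sum_\bp\big[Wb_\bp^\dagger b_\bp+uv(b_\bp b_{-\bp}+b_\bp^\dagger b_{-\bp}^\dagger)+v^2\big]
\end{equation}
gives Eq.~\eqref{eq:T}.

At large $p$ we have $B_\pm=\Delta/2+O(p^{-2})$, $A_\pm=O(p)$ and $uv=O(p^{-2})$. The integrand is thus $O(p^{-4})$, locally uniformly in $q$. This shows convergence for $D\le3$, and analyticity in $q$ for $0<\omega_q<\wpl$.

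\subsection{Low-frequency limit}\label{ap:low}
Let $\mathcal E(n,\Omega)$ be the exact ground-state energy density. At long wavelengths, Galilean invariance fixes the Hamiltonian density to be $\rho(\nabla\theta)^2/2m+\mathcal E(\rho,\Omega)$~\cite{son}. Since $\hat N_+=\partial\hat H_0/\partial\Omega$, its low-energy form is $\int d\br\,\partial_\Omega\mathcal E(\rho,\Omega)$.

Expand this operator in $\delta\rho$. The constant and linear terms are conserved. The quadratic term is $\frac12\partial_\Omega\partial_n^2\mathcal E\int d\br\,\delta\rho^2$. Terms with more derivatives or more phonons carry extra powers of $\omega$. With $ms^2=n\,\partial_n^2\mathcal E$ and $S_q=q/2ms$,
\begin{equation}
T_q=nS_q\,\partial_\Omega\partial_n^2\mathcal E=sq\,\partial_\Omega\ln s .
\label{eq:Thydro}
\end{equation}
Inserting $q=\omega/2s$ and $J=K_Dq^{D-1}/2s$ in $F_{\rm e}=T_q^2J/2$ gives Eq.~\eqref{eq:low}.

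At weak coupling $\partial_\Omega\mathcal E=\int_\bp v_p^2$, where $v_p^2=(W_p-1)/2$. Differentiation gives
\begin{equation}
\partial_\Delta^2v_p^2=\frac{x^2(2x-\Delta)}{16E^5}=-\frac{\partial}{\partial x}\frac{x^2}{8E^3}.
\label{eq:d2}
\end{equation}
Together with $\partial_\Omega\ln s=(2g_s^2/g)\int_\bp\partial_\Delta^2v_p^2$, this yields Eq.~\eqref{eq:grun}. For $D=2$ the integrand is a total derivative. For $D=3$, integration by parts gives $\int d\varepsilon\,\nu'(\varepsilon)\,x^2/8E^3>0$. For $D=1$ the integral is analytic in $\Delta$ and positive for $\Delta\le2\Omega$, so its zeros are isolated.

This provides an independent check of Eq.~\eqref{eq:T}. As $q\to0$, $B_\pm\to\Delta r/2$ and $A_\pm\to\Delta r/2\pm s\,\bp\cdot\bq/q$. The curly bracket tends to
\begin{equation}
\frac{\Delta^2r^2}{8E^2}(W+4uv)=\Delta^2\,\frac{x^2(2x-\Delta)}{16E^5},
\end{equation}
in agreement with Eqs.~\eqref{eq:Thydro} and \eqref{eq:d2}.

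\subsection{Threshold region}\label{ap:thr}
Each extra loop gives a factor $\eta$, which can be compensated only by a small energy denominator. Self-energy corrections to the gap are absorbed by using the exact $\wpl$. The remaining intermediate states are of three kinds.

A state of two slow magnons gives $\geff\Pi$. In natural units this is of order $\eta|y|^{-1/2}$ for $D=1$ and $\eta\ln|y|$ for $D=2$, so it must be summed to all orders.

A state of two slow magnons and a soft phonon gives a factor of order $(\Delta^2/n)\int_\bq S_q/(y-sq)^2$. This is $O(\eta)$ for $D\ge2$ and $O(\eta\ln|y|)$ for $D=1$. It is small in the regions considered; for $D=1$ the relevant region is $|y|\sim\eta^2$.

All other states give corrections of relative order $\eta$. Among them, two phonons with $\omega_q=\wpl$ supply the leading imaginary part of the pair amplitude $2\tilde g/\Vol$. By the golden rule, $2\,{\rm Im}\,\tilde g=-\frac{\pi}{2}M^2J(2\wpl)$. Hence $\tilde g=\geff-i\kappa$.

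The field creates a slow pair with amplitude $C=2u_0v_0$. Counting each pair once, the response is
\begin{equation}
G=\frac{C^2}{2}\big(\Pi+\tilde g\Pi^2+\dots\big)=\frac{C^2}{2}\frac{\Pi}{1-\tilde g\Pi},
\end{equation}
and $F_{\rm e}=-{\rm Im}\,G/\pi$ is Eq.~\eqref{eq:ladder}.

When $|\tilde g\Pi|\ll1$, this reduces to Eq.~\eqref{eq:F22} for $y>0$ and to $C^2\kappa\Pi^2/2\pi$ for $y<0$. The second limit matches Eq.~\eqref{eq:F11}. Indeed, by Eq.~\eqref{eq:Mraw}, the term of Eq.~\eqref{eq:T} with denominator $E-\omega_q$ has the singular part $T_q\simeq MC\Pi/2$.

For $D=1$, $\Pi=-\frac12\sqrt{m_*/(-y-i0)}$, and
\begin{equation}
G=-\frac{C^2/2}{\tilde g+2\sqrt{(-y-i0)/m_*}} .
\end{equation}
If $\geff<0$, there is a pole at $y=-m_*\tilde g^2/4\simeq-E_B-i\Gamma/2$ with residue $I_B$. This is Eq.~\eqref{eq:1D}. Taking $y>0$ and neglecting $\kappa$ gives Eq.~\eqref{eq:1Dcont}.

For $D=2$, $\Pi=-m_*L/4\pi$ with $L=\ln(\Lambda/|y|)+i\pi\Theta(y)$. Using $J(2\wpl)=m\wpl/(4\pi\sqrt{\wpl^2+g^2n^2})$, we have $\tilde\lambda\equiv m_*\tilde g/4\pi=\lambda-i\varphi\lambda^2$. Therefore
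\begin{equation}
F_{\rm e}=\frac{F_0}{\pi}\,\frac{\pi\Theta(y)+\varphi\lambda^2|L|^2}{|1+\tilde\lambda L|^2}.
\label{eq:2Dfull}
\end{equation}
As $y\to0^\pm$ this tends to $F_0\varphi/\pi$. Real $O(\eta^2)$ corrections to $\lambda$ only rescale $\Lambda$.

Since $1/\tilde\lambda=1/\lambda+i\varphi+O(\lambda)$, for $\lambda<0$ we have
\begin{equation}
1+\tilde\lambda L\simeq\lambda\big[\ln(E_B/|y|)+i\vartheta\big].
\end{equation}
Continuing to complex $y$ gives the pole \eqref{eq:2Dpole}. Setting $|L|\simeq1/|\lambda|$ in the numerator of Eq.~\eqref{eq:2Dfull} gives Eq.~\eqref{eq:2Dpeak}.

It remains to bound $\varphi$. For $g_s>0$ we have $S_{q_*}<1$ and $r_{q_*}<1$, so Eqs.~\eqref{eq:geff}, \eqref{eq:M} and \eqref{eq:phi} give
\begin{equation}
\varphi<\frac{2\pi r_0(1+r_0^2)}{(1+3r_0^2)^2}<\frac{\pi}{2}.
\end{equation}
The last step follows from $(1+3r^2)^2-4r(1+r^2)=(1-2r)^2+r^2(2-4r+9r^2)>0$. The pole thus always lies below the threshold.

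\end{document}
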